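\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Convexity and exact bounds for spherical collapse\\ in extended quintessence and other cosmological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical collapse of pressureless matter for an arbitrary expansion history and an arbitrary positive, scale-independent effective Newton constant $G_{eff}$. The threshold $\delta_c$ is a functional of $g=3G_{eff}\Omega_m/(2Gf^2)$, where $f$ is the linear growth rate and the linear growth factor serves as time. We prove that $\ln\delta_c$ is decreasing and convex in $g$, and that the range of the threshold is exactly $1<\delta_c<3$. The linear response about the Einstein--de Sitter model, which we give in closed form, is therefore a lower bound for deviations of any size. For any two models in which $aG_{eff}$ does not decrease, the values of $\ln\delta_c$ differ by at most one quarter of the mean absolute difference in $g$. This gives an explicit sufficient condition for $1\%$ agreement with $\Lambda$CDM. We also prove that the reported agreement between the metric and Palatini formalisms of extended quintessence does not last. For a positive coupling and an exponential potential, the late-time threshold is below $1.84$ in the metric formalism, whereas it can take any value between $1.687$ and $3$ in the Palatini formalism. For the previously studied coupling $\chi=0.15$, the formalisms eventually differ by more than $3\%$ in $\delta_c$ and, for equal ratios of virial to turnaround radius, by more than $20\%$ in the virial overdensity.
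\end{abstract}

\maketitle

\section{Introduction}

The acceleration of the cosmic expansion may be caused by a scalar field, and such a field may couple to the curvature. The resulting model, extended quintessence~\cite{Perrotta}, has two inequivalent versions, according to whether the connection is fixed by the metric or varied independently, as in the Palatini formalism~\cite{WangWuYu,FanLin}. Both have recently been confronted with DESI data and with local tests of gravity~\cite{Wolf,Sanchez,Karam}. Their predictions for halos are usually expressed through two parameters of the spherical collapse model~\cite{GunnGott}: the linear density contrast at collapse, $\delta_c$, and the virial overdensity, $\Delta_v$.

Fan, Wu and Yu~\cite{Fan} computed these parameters numerically for one potential and two values of the coupling constant. They reported deviations from $\Lambda$CDM below $1\%$ for the negative coupling, and concluded that spherical collapse cannot separate the two formalisms. Analytic solutions are known for special backgrounds~\cite{Lacey,Kitayama}. For dynamical dark energy and modified gravity, the literature we know consists of calculations for particular families of models~\cite{Pace10,Wintergerst,Pace14,Nazari,Pace17,Herrera,deBoe,Jitpienka} and of fitting formulae, notably those of Mead~\cite{Mead}, which include the growth history. The closest structural result is due to Nusser and Colberg~\cite{Nusser}. They showed that the background enters only through $\Omega_m/f^2$ when the growth factor is used as time, and found numerically that a larger value of this ratio speeds up the collapse (see also Ref.~\cite{Marra}). These works do not bound the change of $\delta_c$ under a general change of the cosmological model.

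Here we obtain such bounds. The main result is that $\ln\delta_c$ is a convex functional of the Nusser--Colberg variable, extended to a varying $G_{eff}$. Convexity turns first-order perturbation theory into an exact inequality. From it we derive a closed-form lower bound on $\delta_c$, a bound on the difference between two models, and a criterion for $1\%$ agreement with $\Lambda$CDM which applies to any potential and coupling function. We also show that the two formalisms do separate at late times in the positive-coupling model of Ref.~\cite{Fan}. No numerical integration is used.

Section II describes the background and its late-time limit. Section III reduces the perturbation equations and establishes a comparison principle. Section IV contains the results on spherical collapse, and Sec. V summarizes them. We set $8\pi G=1$ and neglect radiation. A dot stands for $d/dt$, and $H=\dot a/a$.

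\section{Background cosmology}

\subsection{Extended quintessence in the two formalisms}

The model of Ref.~\cite{Fan} is a spatially flat universe with the Lagrangian
\be\label{model}
\mathcal L=\tfrac12F\hat R-\tfrac12(\nabla\varphi)^2-V+\mathcal L_m,\qquad F=1+\chi\varphi^2,\qquad V=V_0e^{\lambda\varphi}.
\ee
The values used there are $\lambda=-1.1$ and $\chi=0.15$ or $-0.5$. Let $\xi=0$ in the metric formalism and $\xi=1$ in the Palatini formalism. In the quasistatic approximation the effective Newton constant is~\cite{FanLin,Fan}
\be\label{Geff}
G_{eff}=\frac GF(1+\alpha^2),\qquad \alpha=\frac{F_{,\varphi}}{\sqrt{2F+3(1-\xi)F_{,\varphi}^2}} .
\ee

The background is simplest in the Einstein frame. There the scale factor is $\tilde a=\sqrt F a$, the time is given by $d\tilde t=\sqrt F dt$, the potential is $V/F^2$, and the matter density is $\bar\rho_m/F^2$. The canonical field $\sigma$ obeys
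\be
\left(\frac{d\sigma}{d\varphi}\right)^2=\frac{2F+3(1-\xi)F_{,\varphi}^2}{2F^2}.
\ee
Let $\nu=\ln\tilde a$ and $X=(d\sigma/d\nu)/\sqrt6$, and let $Y$ and $\tilde\Omega$ be the Einstein-frame energy fractions of the potential and of matter. Then $X^2+Y+\tilde\Omega=1$, and the equations of motion are those of coupled quintessence~\cite{Amendola}:
\begin{align}
\frac{dX}{d\nu}&=\frac32\tilde\Omega\Big(\frac{\alpha}{\sqrt3}-X\Big)+3Y\Big(\frac{\ell}{\sqrt6}-X\Big),\qquad \ell=-\lambda\frac{d\varphi}{d\sigma}+\sqrt2\,\alpha,\label{Xeq}\\
\frac{d\ln(Y/\tilde\Omega)}{d\nu}&=3+\sqrt3\,\alpha X-\sqrt6\,\ell X,\qquad \frac{d\ln F}{d\nu}=2\sqrt3\,\alpha X.\label{Yeq}
\end{align}

\subsection{Late-time limit for a positive coupling}\label{late}

Take $V_0>0$, $\lambda<0$ and $\chi>0$, with $\chi<3/2$ in the Palatini case. Consider a solution with increasing $\tilde a$ for which $\varphi>0$ and $\dot\varphi\ge0$ at some time. A field released from rest at $\varphi=0$ is pushed into this region by the potential. For $\varphi>0$, $\alpha$ increases with $\varphi$ towards $\alpha_\infty$, where
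\be\label{ainf}
\alpha_\infty^2=\frac{2\chi}{1+6(1-\xi)\chi}<3 .
\ee
Also $\sqrt{F/(1+6\chi)}\le d\varphi/d\sigma\le\sqrt F$.

Thus $\alpha$ and $\ell$ have positive lower bounds as long as $\varphi$ increases. The right-hand side of Eq.~(\ref{Xeq}) then exceeds a positive constant on some interval $0\le X\le X_0$, so $X$ passes $X_0$ and stays above it. By Eq.~(\ref{Yeq}), $F$ and $\ell$ grow between two exponentials of $\nu$. Hence $Y/\tilde\Omega$ decays faster than any exponential, and $\ell Y/\tilde\Omega\to0$. Dividing Eq.~(\ref{Xeq}) by $1-X^2=\tilde\Omega+Y$ gives
\[
\frac{d}{d\nu}\,{\rm artanh}\,X=\frac32\Big(\frac{\alpha_\infty}{\sqrt3}-X\Big)+o(1),
\]
so $X\to\alpha_\infty/\sqrt3$. Since $\alpha^2$ is a rational function of $F$ with a finite limit, $d\alpha/d\nu\to0$. We obtain
\be\label{limits}
\tilde\Omega\to1-\frac{\alpha_\infty^2}{3},\qquad \frac{d\ln a}{d\nu}\to1-\alpha_\infty^2,\qquad \frac{d\ln(aG_{eff})}{d\nu}\to1-3\alpha_\infty^2 .
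\ee
This is the field--matter scaling solution of Ref.~\cite{Amendola}. The scale factor $a$ keeps growing in the metric case, and in the Palatini case when $\chi<1/2$. These limits are needed only in Sec.~\ref{MP}.

\section{Perturbation equations}

\subsection{Reduction to one function}

As in Ref.~\cite{Fan}, the top-hat contrast $\delta$ and the linear growing mode $D$ satisfy
\be\label{basic}
\ddot\delta+2H\dot\delta-\frac43\frac{\dot\delta^2}{1+\delta}=4\pi G_{eff}\bar\rho_m\delta(1+\delta),\qquad
\ddot D+2H\dot D=4\pi G_{eff}\bar\rho_mD,
\ee
with $\bar\rho_m\propto a^{-3}$. From now on $a(t)$ and $G_{eff}(t)>0$ are general functions. Define
\be
y=(1+\delta)^{-1/3},\qquad \psi=3(1-y),\qquad \theta=\frac{\delta}{1+\delta},\qquad N(\psi)=y^{-2}-y .
\ee
Collapse corresponds to $\psi=3$ and $\theta=1$, and $d\ln\theta/d\psi=1/N$. With $d\tau=dt/a^2$ and $S=4\pi G_{eff}\bar\rho_ma^4\propto aG_{eff}$, Eq.~(\ref{basic}) becomes
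\be\label{tau}
\psi_{\tau\tau}=SN(\psi),\qquad D_{\tau\tau}=SD .
\ee

Fix a final time $t_c$, and let $u=D/D(t_c)$ and $x=\ln u$. A prime denotes $d/dx$, and $p=\psi'$. Then
\be\label{main}
\psi''-\psi'=g\,[N(\psi)-\psi'],\qquad g=\frac{SD^2}{D_\tau^2}=\frac32\frac{G_{eff}}{G}\frac{\Omega_m}{f^2},
\ee
where $f=d\ln D/d\ln a$. For $G_{eff}=G$ this is the reduction of Ref.~\cite{Nusser}. The Einstein--de Sitter (EdS) model has $g=3/2$. We call $g$ \emph{admissible} if it is continuous on $0<u\le1$ and lies between two positive constants. This holds for every model that starts from an EdS phase, and it is assumed throughout.

The function $w=g^{-1/2}$ is related to the background by
\be\label{weq}
w'=\frac1w-w-\frac{\Gamma}{\sqrt6},\qquad
\Gamma=\frac{d\ln(aG_{eff})/dt}{\sqrt{8\pi G_{eff}\bar\rho_m/3}},
\ee
as follows from Eq.~(\ref{tau}). In general relativity $\Gamma=\Omega_m^{-1/2}$ is the damping parameter of Ref.~\cite{Benhaiem}. For positive constants $g_\pm$, bounds on $\Gamma$ over the whole past imply bounds on $g$:
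\be\label{barrier}
\Gamma\ge\sqrt6\,\frac{g_--1}{\sqrt{g_-}}\ \Rightarrow\ g\ge g_-,\qquad
\Gamma\le\sqrt6\,\frac{g_+-1}{\sqrt{g_+}}\ \Rightarrow\ g\le g_+ .
\ee
Indeed, if a conclusion failed at some time, $w'$ would keep one sign and stay away from zero at all earlier times. Then $w$ could not be positive and bounded as $x\to-\infty$.

\subsection{The growing solution and a comparison principle}

We consider the solution with $\psi/u\to A>0$ as $u\to0$, so that $A$ is the linear contrast at $t_c$. Let $P=D_\tau$, which obeys $P'=gP$, and let
\[
n(\psi)=N-\psi=\sum_{k\ge2}(k+1)(\psi/3)^k .
\]
Equation~(\ref{main}) reads $[P(p-\psi)]'=P'n$, and therefore
\be\label{volterra}
p-\psi=\frac1{P(u)}\int_0^un(\psi)\,dP,\qquad \frac{\psi}{u}=A+\int_0^u\frac{p-\psi}{u_1^2}\,du_1 .
\ee
The first integral is an average of $n=O(u^2)$ over the past. So this is a Volterra equation for $\psi/u$ whose integrand is bounded and Lipschitz while $\psi$ stays away from $3$. Picard iteration gives a unique solution, which continues until $\psi=3$. It is differentiable in $A$ and along line segments of admissible $g$. It is also continuous under pointwise convergence of $g$ within common positive bounds.

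By Eq.~(\ref{volterra}), $\psi$ increases, so the average of $n$ is positive and below the current value. Thus
\be\label{cone}
\psi<p<N .
\ee
Since $n/\psi$ increases with $\psi$, the iteration also shows that $\psi/A$ increases with $A$. Each final value $\psi(1)=\psi_c<3$ therefore corresponds to exactly one amplitude $A=\delta_L$, which increases with $\psi_c$ while $\delta_L/\psi_c$ decreases. The threshold $\delta_c$ is the limit of $\delta_L$ as $\psi_c\to3$, and
\be\label{uniform}
\delta_L\le\delta_c\le3\delta_L/\psi_c .
\ee
Since $\delta_L<\psi_c$, this limit is uniform in $g$, and $\delta_c$ inherits the continuity in $g$. We may thus prove inequalities for $\psi_c<3$, where nothing is singular, and then let $\psi_c\to3$.

Let $\hat\psi$ be a function with values in $(0,3)$ and the same limits as $\psi$ at $u=0$ and $u=1$. Then
\be\label{comparison}
\hat\psi''-\hat\psi'\le g\,[N(\hat\psi)-\hat\psi']\quad\Longrightarrow\quad\psi\le\hat\psi .
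\ee
For at a positive maximum of $\psi-\hat\psi$ the first derivatives would agree, and we would have $(\psi-\hat\psi)''\ge g[N(\psi)-N(\hat\psi)]>0$, which is impossible.

\section{Spherical collapse}

\subsection{Monotonicity and the range of the threshold}

Let $g_0\le g_1$. Because $N-p>0$, the solution for $g_0$ satisfies the inequality in (\ref{comparison}) with $g=g_1$. Hence, at a fixed final density, $\delta(u)$ and $\delta_L$ are nonincreasing functionals of $g$, and so is $\delta_c$. For example, general relativity with any smooth dark energy of positive density has $\Gamma\ge1$ and $g\ge3/2$. Its threshold cannot exceed the EdS value $\delta_E=\frac3{20}(12\pi)^{2/3}=1.68647\ldots$

By Eq.~(\ref{cone}), $\psi/u$ strictly increases and $\theta/u$ strictly decreases. Both start from $\delta_L$. With $\theta_c=\theta(1)$, this gives
\be\label{range}
\psi<3u,\qquad \theta_c<\delta_L<\psi_c,\qquad 1<\delta_c<3 ,
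\ee
where the last statement comes from the solution with $\psi_c=3$.

Both limits are sharp. For constant $g$ we have $p-\psi=\int_0^1n(\psi(zu))\,d(z^g)$, and Eq.~(\ref{cone}) gives $z^L\le\psi(zu)/\psi(u)\le z$ with $L=N(\psi_c)/\psi_c$. So, at each value of $\psi$, $p\to\psi$ as $g\to0$ and $p\to N$ as $g\to\infty$. Dominated convergence in
\[
\ln\delta_L=\ln\psi_c-\int_0^{\psi_c}\Big(\frac1\psi-\frac1p\Big)d\psi
\]
gives $\delta_L\to\psi_c$ and $\delta_L\to\theta_c$, respectively. By Eq.~(\ref{uniform}), the threshold $\delta_*(g)$ for constant $g$ runs continuously from $3$, the value in the Zel'dovich approximation, to $1$.

Two constants besides $3/2$ give elementary solutions. For $g=2/3$, substitution shows that $1+\delta=(1-u)^{-2}$. For $g=1$, Eq.~(\ref{main}) is $\psi''=N$, so $p=q(\psi)$ with $q^2=2\int_0^\psi N\,d\psi$. Introduce $s=\sqrt{3y/(y+2)}$, which falls from $1$ to $0$ during the collapse. Then
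\be\label{svar}
\psi=\frac{9(1-s^2)}{3-s^2},\qquad q=\frac\psi s,\qquad \frac{d\psi}{ds}=-\frac{36s}{(3-s^2)^2},\qquad \frac{dq}{d\psi}=\frac Nq=\frac{3+s^4}{4s^3}.
\ee
The last expression decreases with $s$, so $q$ is convex in $\psi$. The solution reaches $\psi$ at the time
\be\label{uq}
u_q=\exp\Big(-\int_\psi^3\frac{d\psi}{q}\Big)=\frac{1-s}{1+s}\left(\frac{\sqrt3+s}{\sqrt3-s}\right)^{\sqrt3}.
\ee
Taking the early-time limit of $\psi/u$ in the two cases, we find
\be\label{exact}
\delta_*(2/3)=2,\qquad \delta_*(1)=18\,(2-\sqrt3)^{\sqrt3}=1.8392\ldots
\ee

\subsection{Convexity}

We now prove that, for all admissible $g_0,g_1$ and $0\le\epsilon\le1$,
\be\label{convex}
\ln\delta_c[(1-\epsilon)g_0+\epsilon g_1]\le(1-\epsilon)\ln\delta_c[g_0]+\epsilon\ln\delta_c[g_1].
\ee
The same inequality holds for $\ln\delta_L$, and for $\ln\theta(u)$ at each $u$, at any fixed $\psi_c$.

Fix $\psi_c<3$. By Eq.~(\ref{cone}) we can write $p/N=1-e^{-r}$ with $r>0$. Since $(\ln\theta)'=p/N$, the function $r(x)$ determines the whole solution:
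\be\label{rrep}
\ln\theta=\ln\theta_c+x+I,\qquad I(x)=\int_x^0e^{-r}dx_1,\qquad I(-\infty)=\ln\frac{\delta_L}{\theta_c}.
\ee
To express $g$ through $r$, put $\Theta=p/y=(1-e^{-r})\delta$. Then $\delta'=(1+\delta)\Theta$, and Eq.~(\ref{main}) gives $(\delta-\Theta)'=\delta\Theta-\Theta^2/3-g(\delta-\Theta)$. Substituting $\delta-\Theta=e^{-r}\delta$, we see that Eq.~(\ref{main}) is equivalent to
\be\label{Gr}
g=\mathcal G[r]\equiv r'-1+e^{-r}+\frac43\,\delta\,C,\qquad C=\cosh r-1,
\ee
where $\delta=\theta/(1-\theta)$ is computed from Eq.~(\ref{rrep}).

Let $r_0$ and $r_1$ belong to $g_0$ and $g_1$. Set $k=r_1-r_0$ and $r=r_0+\epsilon k$, and define $I$, $\theta$ and $\delta$ from this $r$ by Eq.~(\ref{rrep}). We first show that
\be\label{key}
I\le\cosh r\qquad\text{for all }x\le0 .
\ee
For $x\ge-1$ this follows from $I\le|x|$. For $x<-1$, each of the two solutions has $y>1-u$ by Eq.~(\ref{range}), and $\psi/N=3y^2/(1+y+y^2)\ge y^2$. Hence
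\[
e^{-r_i}<1-\psi/N<1-(1-e^{-1})^2<5/8,\qquad i=0,1 .
\]
The interpolated $r$ obeys the same bound, so $\cosh r>89/80$. On the other hand $I$ is convex in $\epsilon$, and at $\epsilon=0$ and $1$ it is below $\ln(\psi_c/\theta_c)<\ln3$. Since $\ln3<1.1<89/80$, Eq.~(\ref{key}) follows.

Next we show that $\delta C$ is convex in $\epsilon$ at each $x<0$. The Cauchy--Schwarz inequality gives
\[
I_\epsilon^2=\Big(\int_x^0ke^{-r}dx_1\Big)^2\le I\int_x^0k^2e^{-r}dx_1=I\,I_{\epsilon\epsilon}.
\]
We have $\delta_\epsilon=\delta(1+\delta)I_\epsilon$ and $\delta_{\epsilon\epsilon}=\delta(1+\delta)[(1+2\delta)I_\epsilon^2+I_{\epsilon\epsilon}]$. Therefore
\be\label{dd}
\delta\,\delta_{\epsilon\epsilon}\ge\Big(1+\frac{\delta+1/I}{\delta+1}\Big)\delta_\epsilon^2\ge\Big(1+\frac1{\cosh r}\Big)\delta_\epsilon^2 .
\ee
The last step uses $(\delta+1/I)/(\delta+1)\ge\min(1,1/I)$ and Eq.~(\ref{key}). Direct differentiation gives
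\be\label{CC}
C\,C_{\epsilon\epsilon}=\Big(1+\frac1{\cosh r}\Big)^{-1}C_\epsilon^2 .
\ee
The factors in Eqs.~(\ref{dd}) and (\ref{CC}) cancel in the product, so
\[
(\delta C)_{\epsilon\epsilon}\ge2\sqrt{\delta\,\delta_{\epsilon\epsilon}\,C\,C_{\epsilon\epsilon}}-2|\delta_\epsilon C_\epsilon|\ge0 .
\]

The other terms of Eq.~(\ref{Gr}) are linear or convex in $\epsilon$. Hence $\mathcal G[r]\le g_\epsilon\equiv(1-\epsilon)g_0+\epsilon g_1$. The history $\hat\psi$ built from $r$ solves Eq.~(\ref{main}) with coefficient $\mathcal G[r]$, and it has $N-\hat\psi'>0$ and the required end values. It therefore satisfies (\ref{comparison}) with $g=g_\epsilon$. The true solution for $g_\epsilon$ thus obeys
\[
\ln\theta[g_\epsilon]\le\ln\theta_c+x+I\le(1-\epsilon)\ln\theta[g_0]+\epsilon\ln\theta[g_1].
\]
Subtracting $x$ and letting $x\to-\infty$ proves the statement for $\delta_L$. The limit $\psi_c\to3$ gives Eq.~(\ref{convex}).

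In particular, $\delta_*(g)$ is strictly decreasing. Its logarithm is convex, positive and tends to zero, so it cannot be constant on an interval.

\subsection{The difference between two models}

Let $g$ belong to a model in which $aG_{eff}$ never decreases, that is, $\Gamma\ge0$. In an expanding universe this allows $G_{eff}$ to fall as fast as $\dot G_{eff}/G_{eff}=-H$. We show that, for every admissible $\tilde g$,
\be\label{oneside}
\ln\delta_c[\tilde g]\ge\ln\delta_c[g]-\frac14\int_0^1(\tilde g-g)_+\,du,
\ee
where $(\cdot)_+$ is the positive part. If both models have $\Gamma\ge0$, it follows that
\be\label{lip}
\left|\ln\frac{\delta_c[\tilde g]}{\delta_c[g]}\right|\le\frac14\int_0^1|\tilde g-g|\,du .
\ee
The same bounds hold for $\ln\theta(u_0)$ at every $u_0$.

We first compute the response to $g\to g+\epsilon(\tilde g-g)$ for $\psi_c<3$. Let $E=dx/d\tau=P/D$, so that $E'=(g-1)E$, and let $j=\partial\psi/\partial\ln A$. Then $j\simeq Au$ at early times and
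\[
(Ej')'=EgN_{,\psi}\,j,\qquad\text{equivalently}\qquad j_{\tau\tau}=SN_{,\psi}\,j .
\]
The derivative $\psi_\epsilon$ at fixed $A$ is $O(u^2)$. It obeys the same equation with a source, which can be written as
\[
\big[Ej^2(\psi_\epsilon/j)'\big]'=Ej\,(N-p)(\tilde g-g).
\]
We integrate twice and add the multiple of $j$ that keeps $\psi(1)$ fixed. At $\epsilon=0$ the result is
\begin{align}
\frac{d\ln\theta(u_0)}{d\epsilon}&=-\int_0^1K(u_0,u)\,(\tilde g-g)\,du,\label{response}\\
K(u_0,u)&=\frac jN\bigg|_{u_0}\,\frac{Ej(N-p)}{u}\int_{\max(x_0,x)}^0\frac{dx_1}{Ej^2}\ \ge0 .\label{kernel}
\end{align}
For $u_0\to0$, where $j/N\to1$, this is the response of $\ln\delta_L$. A convex function lies above its tangent, so the right-hand side of Eq.~(\ref{response}) is a lower bound on the full change from $g$ to $\tilde g$. It remains to show that $K<1/4$.

Three estimates are needed.

(i) By Eq.~(\ref{barrier}), $g\ge1$. Hence $p\,dp/d\psi=p+g(N-p)\ge N$, which gives $p\ge q$ and $u\ge u_q(\psi)$.

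(ii) The velocity $v=\psi_\tau=Ep$ satisfies $v^2=2\int_0^\psi SN\,d\psi$. So $v^2/q^2$ is an average of the nondecreasing function $S$ over the past. It is nondecreasing and at most $S$.

(iii) Since $q$ and $N$ are convex and $N=qq_{,\psi}$, estimate (ii) gives, along the solution,
\[
q_{\tau\tau}=q_{,\psi\psi}v^2+SNq_{,\psi}\le SN_{,\psi}\,q,\qquad N_{\tau\tau}\ge SN_{,\psi}\,N .
\]
The Wronskians $qj_\tau-jq_\tau$ and $jN_\tau-Nj_\tau$ tend to zero at early times, and these inequalities make them nondecreasing. So $j/q$ is nondecreasing and $j/N$ is nonincreasing. Both start from $1$, whence $q\le j\le N$.

Now change the integration variable in Eq.~(\ref{kernel}) to $\psi_1$. For $\psi_1\ge\psi$, estimates (ii) and (iii) give $vj/(v_1j_1^2)\le q^2/q_1^3$. Together with (i) and $j\le N$,
\be
K\le\frac1u\Big(\frac Np-1\Big)\int_\psi^{\psi_c}\frac{vj}{v_1j_1^2}\,d\psi_1
\le\frac{q^2}{u_q}\Big(\frac Nq-1\Big)\int_\psi^3\frac{d\psi_1}{q_1^3}=B(s)M(s).
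\ee
By Eqs.~(\ref{svar}) and (\ref{uq}), with $\Pi=3+6s+6s^2+2s^3-s^4$,
\[
B=\frac{\Pi}{(3-s^2)^2}\left(\frac{\sqrt3-s}{\sqrt3+s}\right)^{\sqrt3},\qquad
M=\frac{(1-s^2)^2}{s^5}\int_0^s\frac{z^4(3-z^2)}{(1-z^2)^3}\,dz .
\]
The integrand in $M$ is at most $z^4(3-3z^2/5)/(1-z^2)^3$, which is the derivative of $\frac35z^5/(1-z^2)^2$. So $M\le3/5$. Moreover
\[
\frac{d\ln B}{ds}=\frac{4s(3-3s^2+2s^3)}{(3-s^2)\,\Pi}\ge0 .
\]
Therefore $K\le\frac35B(1)=\frac{12}5(2-\sqrt3)^{\sqrt3}<0.246$, which proves Eqs.~(\ref{oneside}) and (\ref{lip}). The pair of constants $g=1$ and $\tilde g=3/2$ shows that $1/4$ cannot be lowered to $0.17$.

\subsection{A closed-form bound}

In the EdS model Eq.~(\ref{main}) is autonomous, so $j=p$, and $E\propto u^{1/2}$. The collapsing solution is the cycloid, with $0<\eta<2\pi$:
\be\label{cycloid}
u^{3/2}=\frac{\eta-\sin\eta}{2\pi},\qquad 1+\delta=\frac92\frac{(\eta-\sin\eta)^2}{(1-\cos\eta)^3},\qquad
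h=\frac32\frac{\sin\eta\,(\eta-\sin\eta)}{(1-\cos\eta)^2}.
\ee
Here $h=\dot{\mathcal R}/(H\mathcal R)$, with $\mathcal R\propto ay$ the physical radius. Thus $p=3y(1-h)$ and $N-p=y(\delta-3+3h)$.

The factor $p\int_x^0u_1^{-1/2}p^{-2}dx_1$ in Eq.~(\ref{kernel}) is the solution of the linearized equation that vanishes at collapse, where $p$ diverges. The scaling symmetry of the Kepler problem supplies such a solution, namely the variation $\mathcal R-\frac32(t-t_c)\dot{\mathcal R}$ of the radius. Matching the two as $u\to0$ gives
\[
p\int_x^0\frac{dx_1}{u_1^{1/2}p^2}=\frac{2y}{5\delta_E}\big(1-h+hu^{-3/2}\big).
\]
As $\psi_c\to3$, $K(0,u)$ therefore tends to
\be\label{KE}
K_E(u)=\frac2{5\delta_E}\,\frac{\big[h+(1-h)u^{3/2}\big]\,(\delta-3+3h)}{u^2\,(1+\delta)^{2/3}} .
\ee
Since $0\le K<1/4$, we can pass to the limit in the tangent inequality. We conclude that \emph{every} admissible model satisfies
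\be\label{lower}
\delta_c\ \ge\ \delta_E\exp\left[-\int_0^1K_E(u)\Big(g(u)-\frac32\Big)du\right].
\ee
If the model has $\Gamma\ge0$, Eq.~(\ref{oneside}) adds the upper bound $\delta_c\le\delta_E\exp[\frac14\int_0^1(\frac32-g)_+du]$.

The kernel equals $8\delta_E/105\simeq0.128$ at $u=0$, about $0.148$ at turnaround, and $2/15$ at collapse. The response is thus close to a plain average of $g-3/2$ over the growth factor, which explains why a late departure from EdS has so little effect. As a check, $\Lambda$CDM with $\Omega_m(t_c)$ near $1$ has $g-\frac32\simeq\frac3{22}[1-\Omega_m(t_c)]u^3$. The exponent in Eq.~(\ref{lower}) is then about $-0.005[1-\Omega_m(t_c)]$, in line with the fit $\delta_E(1+0.0123\log_{10}\Omega_m)$ of Ref.~\cite{Kitayama}.

\subsection{Agreement with $\Lambda$CDM and the virial overdensity}

Equation~(\ref{lip}) can be expressed through the background function $\Gamma$. Consider two models with $\Gamma\ge0$ and $g\le g_+$, and let $\Delta$ denote their difference at equal $u$. Subtracting their equations~(\ref{weq}), and noting that $\Delta w$ and $\Delta\sqrt g$ have opposite signs, we get almost everywhere
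\[
\frac{d}{du}\big(u|\Delta w|\big)\le\frac{|\Delta\Gamma|}{\sqrt6}-|\Delta\sqrt g|,\qquad |\Delta\sqrt g|\le g_+|\Delta w| .
\]
Multiply the first inequality by $1-u^{g_+}$ and integrate. By parts, the left side equals $\int_0^1g_+u^{g_+}|\Delta w|\,du$, which is at least $\int_0^1u^{g_+}|\Delta\sqrt g|\,du$. Hence
\[
\int_0^1|\Delta\sqrt g|\,du\le\frac1{\sqrt6}\int_0^1(1-u^{g_+})|\Delta\Gamma|\,du .
\]
With $|\Delta g|\le2\sqrt{g_+}\,|\Delta\sqrt g|$, Eq.~(\ref{lip}) gives
\be\label{lipG}
|\Delta\ln\delta_c|\le\sqrt{\frac{g_+}{24}}\int_0^1(1-u^{g_+})\,|\Delta\Gamma|\,du .
\ee

Take as the reference a flat $\Lambda$CDM model with $\Omega_m\ge1/4$ at collapse, so that $1\le\Gamma_\Lambda\le2$. Suppose that another model satisfies
\be\label{criterion}
|\Gamma(u)-\Gamma_\Lambda(u)|\le u^2/5 .
\ee
Then $0.8\le\Gamma\le2.2$, and Eq.~(\ref{barrier}) allows $g_+=5/2$. The bound (\ref{lipG}) is at most $\sqrt{5/48}/33<0.0098<\ln1.01$. So \emph{every model obeying Eq.~(\ref{criterion}) has a threshold within $1\%$ of the $\Lambda$CDM value}, whatever its potential, coupling function, sign of coupling or formalism. Testing the condition requires only the background and the linear growth factor. Equation~(\ref{lipG}) applies equally to the metric and Palatini versions of one model.

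For the virial overdensity, let $\zeta=1+\delta$ at turnaround, where $\mathcal R$ is largest. With virialization at $t_c$~\cite{WangSteinhardt,Fan},
\be\label{Z}
\Delta_v=\Big(\frac{\mathcal R_{ta}}{\mathcal R_{vir}}\Big)^3Z,\qquad Z=\zeta\Big(\frac{a_c}{a_{ta}}\Big)^3=\min_u\Big(\frac{a_c}{a}\Big)^3(1+\delta).
\ee
The ratio of radii depends on a virialization prescription, while $Z$ does not. For two models with $\Gamma\ge0$, let $\varepsilon$ be the right-hand side of Eq.~(\ref{lip}), so that $\theta_2\le e^\varepsilon\theta_1$. Normalize both scale factors to $1$ at collapse, and evaluate them at the value of $u$ where model 1 turns around. Since $1/Z_2\ge a_2^3(1-\theta_2)$ and $1/Z_1=a_1^3(1-\theta_1)$,
\be\label{Zbound}
\frac{Z_1}{Z_2}\ge\Big(\frac{a_2}{a_1}\Big)^3\big[1-(\zeta_1-1)(e^\varepsilon-1)\big].
\ee
Exchanging the models bounds the ratio from the other side. Unlike $\delta_c$, $Z$ depends explicitly on $a(u)$, so Eq.~(\ref{criterion}) is a statement about $\delta_c$ only.

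\subsection{Metric and Palatini formalisms at late times}\label{MP}

We return to the solutions of Sec.~\ref{late}. Along them $4\pi G_{eff}\bar\rho_m(dt/d\nu)^2=\frac32(1+\alpha^2)\tilde\Omega$. Equations~(\ref{limits}) and (\ref{weq}) give
\[
\Gamma\to\frac{1-3\alpha_\infty^2}{\sqrt{(1+\alpha_\infty^2)(1-\alpha_\infty^2/3)}},\qquad
\frac{dw}{d\nu}=\sqrt{\tfrac32(1+\alpha^2)\tilde\Omega}\,\Big(1-w^2-\frac{\Gamma w}{\sqrt6}\Big).
\]
The coefficients converge, and the limiting quadratic has one positive root, which attracts every positive solution. Hence
\be\label{ginf}
g\to g_\infty=\frac{3-\alpha_\infty^2}{2(1+\alpha_\infty^2)},\qquad \frac{d\ln D}{d\nu}\to1+\alpha_\infty^2,\qquad \frac{d\ln a}{d\ln D}\to\frac{1-\alpha_\infty^2}{1+\alpha_\infty^2}.
\ee
As the collapse time is moved to the future, $g(u)\to g_\infty$ at each $u$, within common positive bounds. The continuity of $\delta_c$ and Eq.~(\ref{ainf}) then yield
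\be\label{MPlimit}
\delta_c^{\rm metric}\to\delta_*\Big(\frac{3+16\chi}{2+16\chi}\Big),\qquad
\delta_c^{\rm Palatini}\to\delta_*\Big(\frac{3-2\chi}{2+4\chi}\Big).
\ee

The metric argument lies between $1$ and $3/2$ for every $\chi>0$. The metric limit is therefore below $18(2-\sqrt3)^{\sqrt3}$, which it approaches as $\chi\to\infty$. The Palatini limit is strictly larger than the metric one for each $0<\chi<3/2$, and it takes every value between $\delta_E$ and $3$. It equals the metric supremum at $\chi=1/6$ and equals $2$ at $\chi=5/14$. Both of these couplings give an expanding universe; for $\chi>1/2$ the scale factor $a$ eventually decreases. For $\chi>1/6$, no positive metric coupling reproduces the Palatini limit.

Finally we take $\chi=0.15$, as in Ref.~\cite{Fan}. Then $g_\infty=27/22$ in the metric case and $27/26$ in the Palatini case. Convexity between $g=1$ and $3/2$, and Eq.~(\ref{oneside}) with reference $g=1$, give respectively
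\be
\lim\delta_c^{\rm metric}\le\delta_*(1)^{6/11}\delta_E^{5/11}<1.7682,\qquad
\lim\delta_c^{\rm Palatini}\ge\delta_*(1)\,e^{-1/104}>1.8215 .
\ee
The ratio exceeds $1.03$.

The monotone functions $y(u)$ converge uniformly to the constant-$g$ solutions. By Eq.~(\ref{ginf}), $a/a_c$ converges uniformly to $u^{8/11}$ in the metric case and to $u^{7/13}$ in the Palatini case. So $Z$ converges too.

In the Palatini case $g_\infty>1$, so $\delta(u)$ lies below the $g=1$ solution. At $s=\sqrt3/2$ that solution has $y=2/3$ and $u_q=(7-4\sqrt3)\,3^{\sqrt3}=0.48139\ldots$ Thus
\be
\lim Z^{\rm Palatini}\le\frac{27}8\,u_q^{-21/13}<11 .
\ee
In the metric case $g_\infty<3/2$, so $\delta(u)$ lies above the cycloid (\ref{cycloid}). The limit of $Z$ is then at least the minimum of $(9\pi^2/4)\,u^{9/11}/\sin^6(\eta/2)$. The logarithmic derivative of this function with respect to $x$ is $9/11-3h$. Now $h=1-p/(3y)$ decreases with time, and $h>0.32>3/11$ at $\eta=2.8$. The minimum therefore lies at $\eta>2.8$, and
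\be
\lim Z^{\rm metric}\ge\frac{9\pi^2}4\Big(\frac{2.8-\sin2.8}{2\pi}\Big)^{6/11}>13.3 .
\ee
For equal ratios $\mathcal R_{vir}/\mathcal R_{ta}$, the metric virial overdensity exceeds the Palatini one by more than $20\%$. With the ratio $1/2$ used in Ref.~\cite{Mead}, the limits satisfy $\Delta_v^{\rm metric}>106$ and $\Delta_v^{\rm Palatini}<88$.

\section{Conclusion}

We have proved that $\ln\delta_c$ is a decreasing convex functional of $g=3G_{eff}\Omega_m/(2Gf^2)$, and that $\delta_c$ ranges exactly over the interval $(1,3)$. Convexity gives the closed-form bound (\ref{lower}) for every admissible cosmology, and the bounds (\ref{lip}), (\ref{lipG}) and (\ref{Zbound}) for pairs of models in which $aG_{eff}$ does not decrease. The $1\%$ agreement of $\delta_c$ with $\Lambda$CDM, previously observed in individual models, holds for the whole class (\ref{criterion}).

The agreement between the metric and Palatini formalisms is temporary when the coupling is positive. For $\chi=0.15$ their late-time thresholds differ by more than $3\%$, and for $1/6<\chi<3/2$ the Palatini limit lies outside the entire metric range. These limits concern the future of the model. They do not contradict the curves of Ref.~\cite{Fan} at $z\ge0$, and they do not imply a difference that is observable today. All the results refer to the top-hat equations (\ref{basic}); screening, a scale-dependent $G_{eff}$ and clustering dark energy are not covered.

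\end{document}
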